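\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{rigiditythm}{Random Rigidity Theorem~\ref{rigidity}}
\newtheorem*{normthm}{Random Norm Theorem~\ref{norm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of random rigidity in the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Walker showed that a random word of length $n$ in the commutator subgroup of a free group of rank $k$ has stable commutator length asymptotic to $n\log(2k-1)/(6\log n)$, and that on the span of several independent such words $\scl$ is close to a weighted $L^1$ norm. We give a short proof of both theorems. It also improves the probability of failure from $O(n^{-C})$ to $O(\exp(-cn/\log^2 n))$.
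\end{abstract}

\maketitle

\section{Introduction}

Gromov norms are defined by topology alone, yet they can measure geometry: the norm of the fundamental class of a closed hyperbolic manifold determines its volume \cite{Gromov}. Calegari and Walker \cite{CW} found a probabilistic instance of this phenomenon. Their invariant is a relative Gromov norm in dimension two, the \emph{stable commutator length} $\scl$, and they showed that its value on a long random word in a free group determines the length of the word to first order.

We reprove their two main theorems in the following form. Throughout, $F$ is a free group of rank $k\ge2$ with a fixed basis, and $F_n'$ is the set of reduced words of length $n$ that lie in $[F,F]$. When we speak of $F_n'$ we take $n\ge4$ even, since for other positive $n$ it is empty.

\begin{rigiditythm}
For each $\epsilon>0$ there is $c>0$ such that a uniformly chosen $v\in F_n'$ satisfies
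\[
\Bigl|\scl(v)\frac{\log n}{n}-\frac{\log(2k-1)}6\Bigr|\le\epsilon
\]
outside an event of probability $O(\exp(-cn/\log^2n))$.
\end{rigiditythm}

\begin{normthm}
For each $d\ge1$ and $\epsilon>0$ there is $c>0$ with the following property. Choose $v_i\in F'_{n_i}$ for $1\le i\le d$ uniformly and independently, and put $n=\max n_i$. Outside an event of probability $O(\exp(-cn/\log^2n))$, every $t\in\R^d$ satisfies
\[
\Bigl|\scl\Bigl(\sum t_iv_i\Bigr)\frac{\log n}{n}-\frac{\log(2k-1)}{6n}\sum|t_i|n_i\Bigr|\le\epsilon\max|t_i|.
\]
\end{normthm}

In \cite{CW} the exceptional probability is $O(n^{-C})$ for every $C$, and a bound exponential in a power of $n$ is predicted on heuristic grounds. Calegari and Maher \cite{CM} obtained the order of magnitude $n/\log n$ in hyperbolic groups, but we know of no earlier proof of the sharp constant other than the one in \cite{CW}.

\medskip

Put $m=\log n/\log(2k-1)$. A surface bounding a multiple of $v$ can be encoded by a trivalent graph whose edges pair subwords of $v$ with their inverses. The task is to show that the best possible average edge length is about $m/2$. Three observations shorten the argument.

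First, $\scl$ extends to all of $F$ in such a way that changing one letter changes the value by a bounded amount. It is therefore concentrated about its mean. So each of the two bounds need only be proved with probability $1/2$, and for a word that is not conditioned to lie in $[F,F]$.

Second, for the upper bound we correct the word before building a surface. A little cutting and pasting turns $v$ into a collection of cyclic words in which all subwords of some length close to $m$ occur \emph{exactly} equally often. The tripods of \cite{CW} then glue up with nothing left over.

Third, the lower bound comes from a single inequality for trees. Naming a position in $v$ takes $m$ letters of information, so a subtree of the graph with $d$ boundary arcs should have length at most about $dm$. Such a tree has $2d-3$ edges, which explains $m/2$. The difficulty is that the arcs may overlap in $v$. In \cite{CW} this is met with a regularity condition, estimates on long subwords to justify it, and an analysis of the kinds of overlap. We sort the positions of $v$ by how often they are covered, and this treats all overlaps at once (Lemma~\ref{tree}).

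We use no result of \cite{CW}, and we do not need Sharp's local limit theorem \cite{Sharp}, which is used there. We quote only Azuma's inequality and the standard facts about $\scl$ stated in \S\ref{scl_section}.

\subsection{Sources}
Tripods and joints, the averaging over combs, and the use of concatenation to pass from one word to several all come from \cite{CW}. Trivalent graphs with long edges are also built from equidistributed words, at a fixed scale, in \cite{CW2}. Sorting by multiplicity is adapted from Ollivier's proof of Gromov's density theorem for random groups \cite[\S2]{Ollivier}, where it is applied to the relators in a van Kampen diagram. Upgrading a weak probability estimate by martingale concentration is a familiar method for random graphs \cite{SS,Frieze}. The correction of $v$ uses the graphs of de~Bruijn \cite{deBruijn}, and Lemmas~\ref{concentration} and~\ref{excess} are standard arguments, included for completeness.

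\section{Random words}

\subsection{Reduced words}
A \emph{letter} is a generator or the inverse of one. We write
\[
q=2k-1,\qquad m=\log n/\log q,\qquad\text{so that}\quad q^m=n.
\]
Let $F_n$ be the set of reduced words of length $n$, so $|F_n|=2kq^{n-1}$. From now on a \emph{random word} is a uniform element $v=v(1)\cdots v(n)$ of $F_n$. Its first letter is uniform, and each later letter, given the past, is uniform among the $q$ letters that do not cancel its predecessor. In particular, given the past, a letter takes any specified value with probability at most $1/q$. Constants may depend on $k$ and on any parameters that have been fixed.

\begin{lemma}\label{conditioning}
For even $n\ge4$ we have $|F_n|/|F_n'|=O(n^{2k})$.
\end{lemma}
\begin{proof}
At least half of the words in $F_{n/2}$ have different first and last letters. Classify these by first letter, last letter and image in $H_1(F)=\Z^k$. There are $O(n^k)$ classes; let $S$ be the largest. Write $\bar w$ for the word obtained by inverting each letter of $w$ in place. The words $u\bar w$ with $u,w\in S$ are reduced, distinct and in $[F,F]$. Hence $|F_n'|\ge|S|^2$, while $|F_n|\le|F_{n/2}|^2=O(n^{2k}|S|^2)$.
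\end{proof}

\subsection{Concentration}
Azuma's inequality \cite{Azuma} says that a martingale $f_0,\dots,f_n$ with $|f_i-f_{i-1}|\le b$ satisfies $\Prob(|f_n-f_0|\ge t)\le2\exp(-t^2/2b^2n)$ for $t>0$. Call $f\colon F_n\to\R$ \emph{$K$-Lipschitz} if $|f(v)-f(v')|$ is at most $K$ times the number of positions at which $v$ and $v'$ differ.

\begin{lemma}\label{concentration}
If $f$ is $K$-Lipschitz, $v$ is random and $t>0$, then
\[
\Prob\bigl(|f(v)-\Ex f|\ge t\bigr)\le2\exp(-t^2/8K^2n).
\]
\end{lemma}
\begin{proof}
Let $f_i$ be the expectation of $f(v)$ given the first $i$ letters. Fix the first $i-1$ letters and two possible values of the $i$th, and couple the two continuations as follows. While the current letters differ, the two sets of allowed next letters share $q-1$ of their $q$ elements, so we can make the next letters agree with probability $1-1/q$. Once they agree, continue identically. The expected number of disagreements is at most $\sum_{j\ge0}q^{-j}\le2$. So the possible values of $f_i$ lie within $2K$ of each other, and hence of their average $f_{i-1}$. Apply Azuma's inequality with $b=2K$.
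\end{proof}

\subsection{Counting subwords}
Let $C_\sigma(v)$ be the number of occurrences of $\sigma$ in $v$, and write $x_+=\max(x,0)$.

\begin{lemma}\label{excess}
Let $\ell=\ell(n)\ge1$ satisfy $|F_\ell|\le n/m^7$, and put $M=\lceil n/|F_\ell|\rceil$. With probability $1-o(1)$, a random word satisfies
\[
\Delta(v):=\sum_{\sigma\in F_\ell}(C_\sigma(v)-M)_+\le n/m^2.
\]
\end{lemma}
\begin{proof}
We have $\Delta=\max_{S\subset F_\ell}\sum_{\sigma\in S}(C_\sigma-M)$. For fixed $S$ this sum is $m$-Lipschitz, since $\ell\le m$. Its mean is at most $0$, since the subword of length $\ell$ at any given position is uniform in $F_\ell$. By Lemma~\ref{concentration} and a union bound over $S$,
\[
\Prob(\Delta>n/m^2)\le2^{n/m^7}\cdot2\exp(-n/8m^6)=o(1).\qedhere
\]
\end{proof}

\section{Stable commutator length}\label{scl_section}

\subsection{The seminorm}
For $g\in[F,F]$, let $\cl(g)$ be the smallest number of commutators with product $g$, and let $\scl(g)=\lim_j\cl(g^j)/j$. A \emph{chain} is a finite formal real combination of elements of $F$, and $B_1(F)$ is the space of chains that vanish in $H_1(F;\R)$. The function $\scl$ extends to a seminorm on $B_1(F)$. It vanishes on $g^j-jg$ for $j\in\Z$ and on $g-hgh^{-1}$, and a pair of pants shows that $\scl(gh-g-h)\le1/2$. See \cite[\S2.6]{scl}.

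Let $\ab$ be the linear map on chains that sends $g$ to $\sum_a e_a(g)\,a$, where $e_a(g)$ is the exponent sum of the generator $a$ in $g$. For any chain $\Gamma$ define
\[
\|\Gamma\|=\scl(\Gamma-\ab\Gamma).
\]
This is a seminorm on all chains, and it agrees with $\scl$ on $B_1(F)$. It vanishes on letters and on $g+g^{-1}$. We regard a finite collection $\Gamma$ of words or cyclic words as the chain given by their sum, and write $|\Gamma|$ for its total length.

\begin{lemma}\label{cutting}
Suppose that each of two collections $\Gamma,\Gamma'$ contains disjoint copies of the words $w_1,\dots,w_r$, covering all but at most $s$ of its letters. Then $\|\Gamma-\Gamma'\|\le r+s$. In particular $\|v\|\le|v|$, and $v\mapsto\|v\|$ is $3$-Lipschitz on $F_n$.
\end{lemma}
\begin{proof}
Cut $\Gamma$ into the $w_i$ and single letters. Each cut changes the chain by one of seminorm at most $1/2$, and letters have seminorm $0$, so $\|\Gamma-\sum w_i\|\le(r+s)/2$. The same holds for $\Gamma'$. Taking $r=0$ and $\Gamma'$ empty gives $\|v\|\le|v|$. For two words that differ in $h\ge1$ positions, take $r\le h+1$ and $s=h$.
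\end{proof}

\subsection{Fatgraphs}\label{fatgraphs}
A \emph{fatgraph} $Y$ is a finite graph, without isolated vertices, with a cyclic order on the edge ends at each vertex. It thickens to an oriented surface, whose boundary $\partial Y$ runs once along each of the two \emph{sides} of each edge. We label the two sides of every edge by mutually inverse nonempty reduced words, read in the direction of $\partial Y$. Their common length is the \emph{length} of the edge.

Let $\Gamma$ be a finite collection of nonempty cyclically reduced cyclic words, viewed as labeled oriented circles. We say that $Y$ \emph{bounds $\Gamma$ with degree $N$} if it comes with a covering $\partial Y\to\Gamma$ that preserves labels and orientation and has degree $N\ge1$ over every circle. The next statement combines the description of $\scl$ by surfaces \cite[Props.~2.13 and 2.74]{scl} with Culler's normal form for maps of surfaces to graphs \cite[Thm.~1.4]{Culler}. For disconnected boundary see also \cite[\S3]{rational}.

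\begin{theorem}[Culler, Calegari]\label{formula}
If such a collection $\Gamma$ lies in $B_1(F)$, then $\scl(\Gamma)$ is the infimum of $-\chi(Y)/2N$ over all $N$ and all fatgraphs $Y$ that bound $\Gamma$ with degree $N$.
\end{theorem}

Since $\Gamma$ is cyclically reduced, such a $Y$ has no vertex of valence $1$. In each component that is not a circle, we may erase the vertices of valence $2$, concatenating labels. We may also split each vertex of valence greater than $3$ into trivalent vertices joined by a planar tree of unlabeled edges of length $0$. We call this \emph{resolving} $Y$. It changes neither $\chi(Y)$ nor the boundary words.

If $Y$ is trivalent, with $E$ edges of average length $\lambda$, then $-\chi(Y)=E/3$ and $2E\lambda=N|\Gamma|$. Hence
\begin{equation}\label{euler}
\frac{-\chi(Y)}{2N}=\frac{|\Gamma|}{12\lambda}.
\end{equation}

\section{The scl of a random word}

We now prove the following theorem, which says that $\scl(v)$ is close to $n/6m$.

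\begin{theorem}[Random Rigidity Theorem]\label{rigidity}
For each $\epsilon>0$ there is $c>0$ such that a uniformly chosen $v\in F_n'$ satisfies
\[
\Bigl|\scl(v)\frac{\log n}{n}-\frac{\log(2k-1)}6\Bigr|\le\epsilon
\]
outside an event of probability $O(\exp(-cn/\log^2n))$.
\end{theorem}

We first bound $\|v\|$ above and below for an unconditioned random word, and deduce the theorem in \S\ref{conclusion}.

\subsection{The upper bound}

\begin{proposition}\label{upper}
Fix $\epsilon>0$. A random word $v\in F_n$ satisfies $\|v\|\le(1+\epsilon)n/6m$ with probability $1-o(1)$.
\end{proposition}

We treat perfectly equidistributed chains first, and then compare $v$ with one of them.

\subsection{Uniform chains and tripods}

\begin{definition}
A finite collection $\Gamma$ of nonempty cyclically reduced cyclic words is \emph{$\ell$-uniform} if every word of $F_\ell$ can be read in $\Gamma$ from the same number $M\ge1$ of starting points. A reading may run more than once around a short circle.
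\end{definition}

\begin{lemma}\label{uniform}
If $\Gamma$ is $(2L+2)$-uniform with $L\ge1$, then $\|\Gamma\|\le|\Gamma|/12L$.
\end{lemma}
\begin{proof}
All letters occur equally often, so $\Gamma\in B_1(F)$. By Theorem~\ref{formula} and \eqref{euler}, it is enough to find a trivalent fatgraph bounding $\Gamma$ whose edges all have length $L$.

A \emph{segment} is a path of $L$ consecutive letters in $\Gamma$. Let $s^+$ be the segment that begins where $s$ ends. A \emph{joint} is a pair of segments $\{s,t\}$ with inverse labels whose matching cannot be prolonged: the letter after $s$ is not inverse to the letter before $t$, and the letter after $t$ is not inverse to the letter before $s$. The two \emph{ends} of the joint are the ordered pairs $(s,t)$ and $(t,s)$. A \emph{tripod} is a cyclically ordered triple of segments $(s_1,s_2,s_3)$ such that
\[
(s_1,s_3^+),\qquad(s_2,s_1^+),\qquad(s_3,s_2^+)
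\]
are ends of joints. If the $s_i$ have labels $x,y,z$, then the paths $s_is_i^+$ read $xy^{-1}$, $yz^{-1}$, $zx^{-1}$. These words are reduced, so $x,y,z$ are distinct, and so are the three ends.

\emph{Every segment lies in the same positive number of joints.} Let $s$ have label $x$, and let it be the middle of an occurrence of $axb$, where $a,b$ are letters. Its partners are the middles of the occurrences of reduced words $a'x^{-1}b'$ with $a'\ne b^{-1}$ and $b'\ne a^{-1}$. Since $b^{-1}x^{-1}a^{-1}$ is itself reduced, there are $q-1$ choices for each of $a'$ and $b'$. Each of these words occurs $Mq^L$ times.

\emph{Every end lies in exactly $R=M(q-1)^2$ tripods.} The end $(s_1,s_3^+)$ determines $s_1$, $s_3$ and $x,y,z$. It remains to choose a path $s_2s_2^+$ reading $yz^{-1}$, and this word is reduced because the given joint cannot be prolonged. The two new matchings cannot be prolonged at the center of the tripod, because $xy^{-1}$ and $zx^{-1}$ are reduced. The conditions at their far ends leave, as above, $q-1$ choices for each of the letters before and after $s_2s_2^+$. Each of the resulting words of length $2L+2$ occurs $M$ times.

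Now take one vertex for each tripod, and $R$ edges with sides $s,t$ for each joint $\{s,t\}$. Attach the $R$ copies of each end bijectively to the $R$ tripods that contain it. Order the ends at each vertex so that the boundary arriving along $s_i$ leaves along $s_i^+$. The boundary of this trivalent fatgraph covers $\Gamma$. Every segment appears as a side equally often, so the degree is the same over every letter.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Proposition~\ref{upper}]
Let $\ell=2L+2$ be the largest even integer with $|F_\ell|\le n/m^7$, so that $2L=m-O(\log m)$. Let $M$ and $\Delta=\Delta(v)$ be as in Lemma~\ref{excess}. By that lemma we may assume $\Delta\le n/m^2$.

Form the directed graph with vertex set $F_{\ell-1}$ that has, for each $\sigma\in F_\ell$, exactly $M$ edges from the prefix of $\sigma$ to its suffix. Label these edges by the first letter of $\sigma$. Every vertex has $Mq$ incoming and $Mq$ outgoing edges.

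Go through the $n-\ell+1$ subwords of $v$ of length $\ell$ in order. Assign distinct edges to the first $M$ occurrences of each $\sigma$, and discard the later occurrences, of which there are $\Delta$ in all. This gives at most $\Delta+1$ paths, which together use no edge twice. At each vertex the paths match some incoming edges with outgoing edges. Extend each of these partial matchings to a bijection. Following the bijections divides the edges of the graph into closed paths. Let $\Gamma$ be the collection of cyclic words they spell. The word of length $\ell$ read from an edge associated with $\sigma$ is $\sigma$ itself, so $\Gamma$ is $\ell$-uniform, and $|\Gamma|=M|F_\ell|\le n+|F_\ell|$.

The original paths spell disjoint subwords of both $v$ and $\Gamma$, of total length $n-\ell+1-\Delta$. By Lemmas~\ref{cutting} and~\ref{uniform},
\[
\|v\|\le\frac{|\Gamma|}{12L}+O(\Delta+\ell+|F_\ell|)=(1+o(1))\frac n{6m}.\qedhere
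\]
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
Fix $\epsilon>0$. For large $n$, a random word $v\in F_n$ satisfies $\|v\|\ge(1-\epsilon)n/6m$ with probability at least $1/2$.
\end{proposition}

The edges of a fatgraph impose equations on the letters of $v$. We show that a few short intervals of a random word cannot satisfy many independent equations of this kind. The rest of the proof is deterministic.

\subsection{Sparse words}
Index the letters of $v$ by \emph{positions} in $\Z/n$. An \emph{interval} is a set of consecutive positions. A \emph{band} of length $b$, where $1\le b<n$, is a system of equations of one of the two forms
\[
v(i+s)=v(j-s)^{-1}\quad(0\le s<b),\qquad\qquad v(i+s)=a\quad(0\le s<b),
\]
where $i,j$ are positions and $a$ is a letter. We view a system of such equations as a graph on $\Z/n\cup\{*\}$. An equation of the first form joins its two positions, and one of the second form joins its position to $*$. The \emph{rank} of the system is the number of vertices minus the number of components. Thus, however the vertices are ordered, the rank counts those that are not first in their component.

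\begin{definition}
A word $v\in F_n$ is \emph{$\delta$-sparse} if the following holds for every $p\ge1$ and every union $I$ of $p$ intervals with $|I|\le m^2$. Any system of at most $\sqrt m$ bands that involves only positions in $I$, and is satisfied by $v$, has rank at most $(1+\delta)pm$.
\end{definition}

\begin{lemma}\label{sparse}
For fixed $\delta>0$, a random word is $\delta$-sparse with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Fix a system of rank $r$, order the vertices $*,1,\dots,n$, and reveal $v$ from left to right. At each of the $r$ positions that are not first in their component, the equations and the earlier letters allow at most one value. So the system is satisfied with probability at most $q^{-r}$, which is less than $n^{-(1+\delta)p}$ when $r>(1+\delta)pm$.

For given $p$ there are at most $(nm^2)^p$ sets $I$. Each supports $O(m^6)$ bands, and so $m^{O(\sqrt m)}=n^{o(1)}$ systems of at most $\sqrt m$ bands. The probability of failure is therefore at most $n^{o(1)}\sum_{p\ge1}(m^2n^{-\delta})^p=o(1)$.
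\end{proof}

\subsection{Trees}\label{trees}
Fix $0<\delta<1/4$ and an integer $d\ge3$, and let $n$ be large in terms of $d$. Let $v\in F_n$ be cyclically reduced and $\delta$-sparse. Let $\Gamma$ consist of the cyclic word $v$ together with $|e_a(v)|$ one-letter cyclic words $a^{\pm1}$ for each generator $a$, the sign being opposite to that of $e_a(v)$. Then $\Gamma\in B_1(F)$ and $\scl(\Gamma)=\|v\|$.

Let $Y$ be any fatgraph bounding $\Gamma$, resolved as in \S\ref{fatgraphs}. No two of the added letters are inverse, so of any two letters facing each other across $Y$, at least one lies over $v$. Hence a stretch of $b$ letters along an edge or a circle component, with $1\le b<n$, gives a band of length $b$ satisfied by $v$. Its graph has no loops, because no letter is its own inverse.

\begin{lemma}\label{short}
The fatgraph $Y$ is trivalent, and its edges have length less than $5m$.
\end{lemma}
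\begin{proof}
A circle component, or an edge of length at least $5m$, would give a band of length $\lceil5m\rceil$ supported in at most two intervals. Its graph has at least $5m$ vertices that are not isolated, so its rank is at least $5m/2>2(1+\delta)m$. This contradicts sparseness.
\end{proof}

\begin{lemma}\label{tree}
Let $T$ be a finite subtree of the universal cover of a component of $Y$, with $d$ leaves and all other vertices trivalent. Then the total length $|T|$ of its edges is at most $(1+\delta)dm$.
\end{lemma}
\begin{proof}
The $2d-3$ edges of $T$ give at most $2d-3$ bands. Let $G$ be the graph of this system, keeping repeated equations as parallel edges. It has $|T|$ edges and no loops, and $2|T|\le m^2<n$ by Lemma~\ref{short}. For $t\ge1$ put
\[
I_t=\{i\in\Z/n:\deg(i)\ge t\},
\]
where $\deg$ is the degree in $G$. Let $p_t$ be the number of maximal intervals in $I_t$, and let $G_t$ consist of the edges of $G$ with both endpoints in $I_t\cup\{*\}$.

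The sides of the edges of $T$ join up into $d$ arcs, each running from one leaf to the next. Since $T$ contains all three edges at each of its interior vertices, each arc projects to a path in $\partial Y$. So it runs over an interval of $v$ or over an added letter, and $\deg(i)$ is the number of these intervals that contain $i$. A position $i$ begins a maximal interval of $I_t$ for exactly $(\deg(i)-\deg(i-1))_+$ values of $t$, and this is at most the number of arcs that begin at $i$. Hence
\begin{equation}\label{levels}
\sum_tp_t\le d.
\end{equation}

As we move along a band, a run of equations belonging to $G_t$ can begin only at the start of the band, or where $i+s$ or $j-s$ enters $I_t$. So each band leaves at most $2p_t+1$ bands in $G_t$, and $G_t$ consists of at most $(2d-3)(2d+1)\le\sqrt m$ bands. Also $|I_t|\le2|T|\le m^2$. Sparseness gives
\begin{equation}\label{ranks}
\rank G_t\le(1+\delta)p_tm.
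\end{equation}

Now order the vertices of $G$ with $*$ first and then the positions by decreasing degree, breaking ties arbitrarily. Let $D$ be the set of positions that have an earlier neighbor. The later endpoint of every edge is in $D$, so $|T|\le\sum_{i\in D}\deg(i)$. If $i\in D\cap I_t$, then its earlier neighbor lies in $I_t\cup\{*\}$, so $i$ is not first in its component of $G_t$. Thus $|D\cap I_t|\le\rank G_t$. By \eqref{ranks} and \eqref{levels},
\[
|T|\le\sum_{i\in D}\deg(i)=\sum_t|D\cap I_t|\le\sum_t\rank G_t\le(1+\delta)dm.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{lower}]
A random word is cyclically reduced with probability at least $1-1/q\ge2/3$. By Lemma~\ref{sparse}, for large $n$ it is both cyclically reduced and $\delta$-sparse with probability at least $1/2$. Let $v$ be such a word, and let $\Gamma$ and $Y$ be as in \S\ref{trees}.

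For an oriented edge $h$ of $Y$, let $\alpha h$ and $\beta h$ be the oriented edges reached by turning left and right at the end of $h$. Both $\alpha$ and $\beta$ are permutations of the oriented edges. The $2d-3$ edges
\[
h,\qquad\alpha^jh,\quad\beta\alpha^{j-1}h\qquad(1\le j\le d-2)
\]
lift to a tree as in Lemma~\ref{tree}, a \emph{comb} with $d$ leaves. If $h$ is chosen uniformly, each edge in this list is uniform too. So the average edge length $\lambda$ of $Y$ satisfies $(2d-3)\lambda\le(1+\delta)dm$. This holds for every $Y$, and $|\Gamma|\ge n$, so Theorem~\ref{formula} and \eqref{euler} give
\[
\|v\|=\scl(\Gamma)\ge\frac{2d-3}{2d(1+\delta)}\cdot\frac n{6m}.
\]
It remains to take $d$ large and $\delta$ small in terms of $\epsilon$.
\end{proof}

\subsection{Proof of the Random Rigidity Theorem}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
By Lemmas~\ref{concentration} and~\ref{cutting}, a random word $v\in F_n$ satisfies
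\begin{equation}\label{tail}
\Prob\bigl(\bigl|\,\|v\|-\Ex\|v\|\,\bigr|\ge t\bigr)\le2\exp(-t^2/72n).
\end{equation}
In particular $\|v\|$ is within $n/m^2$ of its mean with probability $1-o(1)$. For large $n$ this event meets each of the events in Propositions~\ref{upper} and~\ref{lower}. Therefore
\begin{equation}\label{mean}
\Ex\|v\|=(1+o(1))\frac n{6m}=(1+o(1))\frac{n\log(2k-1)}{6\log n}.
\end{equation}
Now apply \eqref{tail} with $t=\epsilon n/(2\log n)$. For large $n$, the inequality of the theorem holds for $\|v\|$ outside an event of probability $2\exp(-\epsilon^2n/(288\log^2n))$. By Lemma~\ref{conditioning}, conditioning on $v\in F_n'$ multiplies this bound by $O(n^{2k})$, which is absorbed by decreasing the constant in the exponent. On $F_n'$ we have $\|v\|=\scl(v)$.
\end{proof}

\subsection{The Random Norm Theorem}

\begin{theorem}[Random Norm Theorem]\label{norm}
For each $d\ge1$ and $\epsilon>0$ there is $c>0$ with the following property. Choose $v_i\in F'_{n_i}$ for $1\le i\le d$ uniformly and independently, and put $n=\max n_i$. Outside an event of probability $O(\exp(-cn/\log^2n))$, every $t\in\R^d$ satisfies
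\[
\Bigl|\scl\Bigl(\sum t_iv_i\Bigr)\frac{\log n}{n}-\frac{\log(2k-1)}{6n}\sum|t_i|n_i\Bigr|\le\epsilon\max|t_i|.
\]
\end{theorem}
\begin{proof}
Keep $m=\log n/\log q$, and fix $\delta>0$. Call a word $u$ \emph{typical} if $\|u\|$ is within $\delta n/m$ of $|u|/6m$. Uniformly for $1\le r\le2dn$, a random $u\in F_r$ has $\Ex\|u\|=r/6m+o(n/m)$. For $r\le n/m^2$ this follows from $\|u\|\le r$, and otherwise it follows from \eqref{mean}, since then $\log r\sim\log n$. So by \eqref{tail} there is $c'>0$ such that, for all these $r$, the proportion of words in $F_r$ that are not typical is $O(\exp(-c'n/m^2))$.

For each choice of signs $\eta\in\{\pm1\}^d$, form the word
\[
w_\eta=v_1^{\eta_1}a_1v_2^{\eta_2}\cdots a_{d-1}v_d^{\eta_d},
\]
where $a_i$ is the first letter, in some fixed order, that cancels neither of its neighbors. This word is reduced, has length $r=\sum n_i+d-1\le2dn$, and determines the $v_i$. By Lemma~\ref{conditioning} it takes any given value with probability at most $\prod|F'_{n_i}|^{-1}=O(n^{2kd})/|F_r|$. Likewise $v_i$ takes any given value with probability $O(n^{2k})/|F_{n_i}|$. Hence, for a suitable $c>0$, all the $v_i$ and all the $w_\eta$ are typical outside an event of probability $O(\exp(-cn/\log^2n))$.

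Suppose that they are. By homogeneity we may assume $\max|t_i|=1$. The triangle inequality gives
\[
\Bigl\|\sum t_iv_i\Bigr\|\le\sum|t_i|\,\|v_i\|\le\frac{\sum|t_i|n_i}{6m}+\frac{d\delta n}m.
\]
Choose $\eta$ with $t_i=\eta_i|t_i|$. Then $\|w_\eta-\sum\eta_iv_i\|\le2d$ by Lemma~\ref{cutting}, and $\sum\eta_iv_i-\sum t_iv_i=\sum\eta_i(1-|t_i|)v_i$. Hence
\begin{align*}
\Bigl\|\sum t_iv_i\Bigr\|&\ge\|w_\eta\|-2d-\sum(1-|t_i|)\|v_i\|\\
&\ge\frac{\sum|t_i|n_i}{6m}-\frac{(d+1)\delta n}m-2d.
\end{align*}
The chain $\sum t_iv_i$ lies in $B_1(F)$, so its seminorm is its $\scl$. Multiply both estimates by $(\log n)/n$, and choose $\delta$ with $(d+1)\delta\log q<\epsilon$.
\end{proof}

\end{document}
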